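\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{exam}[theo]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\m}{\mathrm{m}}
\newcommand{\bb}{\mathrm{b}}

\begin{document}

\title[Blossoming bijection for bipartite maps on surfaces]{Blossoming bijection for bipartite maps on surfaces\\ and applications to the Ising model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend to surfaces the bijection of Albenque, M\'enard and Tokka between well-charged trees and bipartite planar maps, keeping control on the degrees of both colors. On every orientable surface and for every charge, the closure of well-charged unicellular maps is injective, and we describe its image. It consists of all bipartite maps with a marked face in charge $0$, and of all bipartite maps with a marked black leaf in charge $1$. This is the full range of the planar statement, which fails for every other charge in positive genus, and for every charge on non-orientable surfaces.

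As applications, we count geodesic edges exactly in all genera. We also obtain the exponent $5(g-1)/2$ for bipartite maps of genus $g$ with arbitrary finite sets of black and white degrees at least two, and for the antiferromagnetic Ising model in a magnetic field.
\end{abstract}

\maketitle

\section*{Introduction}

Blossoming bijections, introduced by Schaeffer~\cite{Sch}, encode a planar map by a spanning tree decorated with half-edges. The map is recovered by a \emph{closure}, which matches these half-edges like parentheses. Bousquet-M\'elou and Schaeffer~\cite{BMS} found such a bijection for bipartite maps with prescribed degrees in both colors, the family behind the two-matrix model and the Ising model on maps. Their trees satisfy local inequalities on \emph{charges}, together with a global balance condition. Other bijective treatments of this family use mobiles~\cite{BDG}, hyperorientations~\cite{BF} or slices~\cite{AB}.

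Albenque, M\'enard and Tokka~\cite{AMT} removed the balance condition. They proved that the closure is a bijection from well-charged trees of charge $0$ to bipartite planar maps with a marked face. They also proved that it is a bijection from well-charged trees of charge $k\neq0$ to bipartite planar maps with a marked vertex of degree $|k|$ subject to a tightness condition. They proposed higher genus, and the Ising model there, as a direction for further work.

In positive genus, trees are replaced by unicellular maps. On the side of labeled bijections~\cite{CMS}, Chapuy~\cite{Ch} extended the mobiles of~\cite{BDG} to the duals of bipartite maps of any genus. He deduced asymptotic formulas when all black degrees equal some $m$ and all white degrees are multiples of $m$. On the blossoming side, Lepoutre~\cite{Le}, Albenque and Lepoutre~\cite{AL}, and Do\l\k{e}ga and Lepoutre~\cite{DL} treated face-bicolorable maps, with a single family of vertex degrees. Fusy and Guitter~\cite{FG} treated Eulerian maps and regular bipartite maps of unfixed genus. To our knowledge, no blossoming bijection controlled both the genus and the two degree distributions.

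\smallskip

In this article we determine exactly how far the two bijections of~\cite{AMT} extend. The charge conditions make sense on unicellular maps without any change. We prove in Theorem~\ref{thm:main} that, on every orientable surface and for every charge, the closure is a bijection onto an explicit family of maps. In charges $0$ and $1$ this family carries no constraint at all. Theorem~\ref{thm:sharp} shows that the planar statement fails in all the remaining cases. Altogether:
\begin{quote}
\emph{the closure is a bijection onto the tight maps of charge $k$ on a closed surface if and only if the surface is the sphere, or it is orientable and $k\in\{0,1\}$.}
\end{quote}
The proof does not go through minimal orientations. It isolates a dual path, the \emph{spine}, which joins the marked element to the root. Once the spine is known, the map is opened by a breadth-first search, in the spirit of the leftmost geodesic trees of~\cite{DL}. The spine is unique because the intersection form of an oriented surface is antisymmetric.

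\smallskip

We then draw enumerative consequences. Comparing charges $0$ and $1$ gives an exact formula for the number of geodesic edges in all genera (Corollary~\ref{cor:toda}). A decomposition into schemes, following~\cite{CMS,Ch}, gives a finite formula for the generating series (Proposition~\ref{prop:frames}). From it we obtain the asymptotic exponent for arbitrary finite sets of degrees at least two (Theorem~\ref{thm:asym}), and for the antiferromagnetic Ising model (Corollary~\ref{cor:ising}). We are not aware of earlier proofs of these asymptotics in this generality. For other approaches to these models in higher genus, see~\cite{CEO,Ey,BCL}.

Some questions remain open. The algebraicity in Theorem~\ref{thm:alg} is not new: the topological recursion even expresses the series rationally in terms of planar ones~\cite{CEO,Ey}, and we do not explain this rationality bijectively. We do not compute the constants in the asymptotics, nor do we reach the ferromagnetic regime.

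\medskip
\textbf{Outline.} Section~\ref{sec:prelim} sets up blossoming maps and spines. Section~\ref{sec:bij} states and proves the two main theorems. Section~\ref{sec:enum} is devoted to enumeration, and Section~\ref{sec:ising} to the Ising model.

\section{Preliminaries and background}\label{sec:prelim}

\subsection{Bipartite maps and duality}

A \emph{map of genus $g$} is a cellular embedding of a connected graph in the closed oriented surface of genus $g$, up to orientation-preserving homeomorphism. Non-orientable surfaces appear only in Theorem~\ref{thm:sharp}. Unless stated otherwise, maps are rooted at a corner, have no vertex of degree $0$, and are bipartite, with a fixed proper coloring in black and white.

We follow the contour of a face with the face on our left. Each edge $e$ then has a side $e^+$, traversed from black to white, and a side $e^-$, traversed from white to black. We also regard $e$ as an \emph{arc} of the dual graph, going from the face of $e^+$ to the face of $e^-$. The arcs around a vertex form a closed directed walk, so the dual graph is strongly connected.

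For $k\in\Z$, let $\cM_{g,k}$ be the set of \emph{marked maps} of genus $g$ and charge $k$. If $k=0$, these are the maps with a marked face. If $k\neq0$, they are the maps with a marked non-root vertex $\tau$ of degree $|k|$, which is black if $k>0$ and white if $k<0$.

For $k\neq 0$, a \emph{cut} is a set $R$ of vertices, containing the root vertex but not $\tau$, such that every edge leaving $R$ ends at a vertex of the color of $\tau$. Its \emph{weight} is the number of edges leaving $R$, and it is \emph{trivial} if its complement is $\{\tau\}$. A marked map is \emph{tight} in the following cases:
\begin{itemize}
\item $k=0$;
\item $k>0$, and all cuts have weight at least $k$;
\item $k<0$, and all non-trivial cuts have weight greater than $|k|$.
\end{itemize}
On the sphere, the last two families are the $\mathsf d$-trumpets and $\mathsf d$-cornets of~\cite{AMT}. For $k=1$, every marked map is tight.

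\subsection{Blossoming maps and their closure}

A \emph{blossoming map} is a map with dangling half-edges, called \emph{stems}, which all lie in the root face. Stems at black vertices are \emph{opening}, and stems at white vertices are \emph{closing}. They count in the degrees and they delimit corners. The \emph{charge} $k$ is the number of closing stems minus the number of opening stems.

The \emph{tour} is the sequence of sides and stems met along the root face, starting from the root corner. The \emph{height} starts at $0$, increases by one at each opening stem, and decreases by one at each closing stem, so it ends at $-k$. To a side $s$ of the root face we associate the \emph{key}
\[
\kappa(s)=(h(s),t(s)),
\]
made of its height and its position in the tour. Keys are ordered lexicographically, and $(h,t)+\ell$ stands for $(h+\ell,t)$.

The \emph{closure} is performed in the root face, which is a disk. Match the opening stems with the closing stems as parentheses in a cyclic word. Join each pair by an edge, in such a way that the outer part of the disk lies on its $+$ side. If $k=0$, mark the outer part that remains at the end. If $k\ne0$, join the $|k|$ unmatched stems to a new vertex $\tau$. The result belongs to $\cM_{g,k}$. For $k\ne0$, this is the complete closure of~\cite{AMT}.

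To \emph{open} an edge is to cut it into two stems. An \emph{opening} of a blossoming map $\bb$ is obtained by opening a set of edges whose arcs form a spanning tree of the dual graph, directed away from the root face. It is a unicellular blossoming map of the same genus.

\subsection{Spines}\label{sec:spines}

Let $\m\in\cM_{g,k}$. If $k=0$, let $C$ be the marked face. If $k\neq0$, let $C$ be the closed dual walk around $\tau$.

A \emph{spine} of $\m$ is a simple directed dual path $\gamma=(f_L\to\dots\to f_0)$, with $L\ge0$, which ends at the root face $f_0$ and meets $C$ exactly at $f_L$. For $k\ne0$, we also require that $C$ visits $|k|$ distinct faces; otherwise $\m$ has no spine. Let $\m_\gamma$ be obtained by opening the edges of $\gamma$ and, if $k\ne0$, by deleting $\tau$ and turning each of its edges into a stem. The faces of $\gamma$ and $C$ merge into one disk, so $\m_\gamma$ is a blossoming map of genus $g$ and charge $k$.

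\begin{lemm}\label{lem:preimages}
The unicellular blossoming maps with closure $\m$ are the openings of the maps $\m_\gamma$, where $\gamma$ ranges over the spines of $\m$.
\end{lemm}

\begin{proof}
The closure of a unicellular map dissects a disk by non-crossing edges. Their arcs form $C$, which is a simple cycle if $k\ne0$, together with trees directed away from $C$ that cover all the other faces. Following these arcs backwards from the root face gives a spine $\gamma$, and the remaining arcs define an opening of $\m_\gamma$.

Conversely, in an opening of $\m_\gamma$, the opened edges not incident to $\tau$ are non-crossing chords of the unique face, with their $+$ side towards $C$. These are exactly the edges that the closure restores.
\end{proof}

We describe the tour of $\m_\gamma$. It first follows an \emph{early} piece of the contours of $f_0,f_1,\dots,f_L$, and leaves $f_i$ through the closing stem of the arc $f_{i+1}\to f_i$ when $i<L$. It then visits the other faces of $C$. Finally it follows the remaining \emph{late} pieces of $f_L,\dots,f_0$. (If $k=0$, the two pieces of $f_L$ are consecutive, and we split them anywhere.) The early piece of $f_i$ has height $-i$, and its late piece has height $-i-k$.

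\section{Blossoming bijections on surfaces}\label{sec:bij}

\subsection{Well-charged unicellular maps}

For an edge $e$ of a unicellular blossoming map, let $c(e)$ be the number of closing stems minus the number of opening stems that the tour meets between the two sides of $e$.

\begin{defi}
A unicellular blossoming map is \emph{well-charged} if $c(e)\geq0$ whenever $e^+$ is visited before $e^-$, and $c(e)\leq1$ whenever $e^-$ is visited before $e^+$. We write $\cU_{g,k}$ for the set of such maps with genus $g$ and charge $k$.
\end{defi}

In a tree, $c(e)$ is the charge of the subtree below $e$. Hence $\cU_{0,k}$ is the set of well-charged trees of~\cite{AMT}. In terms of keys, the two conditions merge into one:
\begin{equation}\label{eq:wc}
\kappa(e^-)<\kappa(e^+)+1\qquad\text{for every edge }e.
\end{equation}
In this form the definition extends to several faces.

\begin{defi}
A \emph{detour} in a blossoming map is a directed dual walk $(e_1,\dots,e_\ell)$, with $\ell\ge1$, that starts and ends at the root face and avoids it in between. The blossoming map is \emph{taut} if every detour satisfies
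\begin{equation}\label{eq:taut}
\kappa(e_\ell^-)<\kappa(e_1^+)+\ell .
\end{equation}
A spine $\gamma$ of a marked map $\m$ is \emph{taut} if $\m_\gamma$ is.
\end{defi}

We can now state our main result.

\begin{theo}\label{thm:main}
Let $g\geq0$ and $k\in\Z$.
\begin{enumerate}
\item The closure is a bijection between $\cU_{g,k}$ and the set of maps of $\cM_{g,k}$ that have a taut spine.
\item If $k\in\{0,1\}$, the closure is a bijection between $\cU_{g,k}$ and the whole of $\cM_{g,k}$.
\end{enumerate}
It preserves the root corner, and the color and degree of every vertex other than $\tau$. For $k\in\{0,1\}$, the closure has one more face than there are opening stems.
\end{theo}

For $g=0$, the image is the set of tight maps by~\cite[Sections 2.2 and 2.3]{AMT}. The next theorem shows that this description has no further extension. On a non-orientable surface, we define blossoming maps and their closure as above, allowing either direction for the tour.

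\begin{theo}\label{thm:sharp}
\begin{enumerate}
\item The closure of every map of $\cU_{g,k}$ is tight.
\item If $g\geq1$ and $k\notin\{0,1\}$, some tight map of $\cM_{g,k}$ has a spine but is not the closure of any map of $\cU_{g,k}$.
\item On any non-orientable surface and for any $k$, some tight marked map of charge $k$ is not the closure of any unicellular blossoming map, whatever conditions are imposed on its edges.
\end{enumerate}
\end{theo}

\begin{rema}
The heights given in Section~\ref{sec:spines} explain the role of the charges $0$ and $1$. For a detour from $f_j$ to $f_i$, condition~\eqref{eq:taut} reads
\[
\ell\ \geq\ j-i+k\,\mathbf 1_{\{e_1^+\text{ is late}\}}+(1-k)\,\mathbf 1_{\{e_\ell^-\text{ is late}\}}.
\]
For $k=0$ and $k=1$, this says that $\gamma$ is a shortest path, with ties broken from one end or from the other. For other charges, the two ends of a detour compete.
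\end{rema}

\begin{exam}
Consider the toroidal map with a white root and tour $e_1^-e_2^+e_3^-e_1^+e_2^-e_3^+$. There are $4\times3$ ways to add one closing stem and one opening stem. The result is well-charged unless the opening stem follows $e_3^-$ and the closing stem is first or last in the tour. This leaves $10$ maps. Accordingly, there are $5$ white-rooted toroidal maps with two vertices of degree four, and each has two faces.
\end{exam}

The proof of Theorem~\ref{thm:main} has three parts. We show that a taut spine determines exactly one preimage, that two preimages have the same spine, and that a preimage exists when $k\in\{0,1\}$.

\subsection{Opening a taut map}

\begin{prop}\label{prop:opening}
A blossoming map $\bb$ has at most one well-charged opening. It has one if and only if it is taut.
\end{prop}

\begin{proof}
Keys $\kappa$ refer to $\bb$. Let $U$ be a well-charged opening of $\bb$. We extend $\kappa$ to all sides of $\bb$, as follows. If a non-root face has depth $j\geq1$ in the dual tree, in the subtree that grows from the side $a$ of the root face, we give the key $\kappa(a)+j$ to all its sides.

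On the sides that survive in $U$, the extended key has the same height as in $U$, and its second coordinate increases weakly along the tour of $U$. Therefore
\begin{equation}\label{eq:weak}
\kappa(e^-)\leq\kappa(e^+)+1\qquad\text{for every edge $e$ of $\bb$.}
\end{equation}
Indeed, this follows from~\eqref{eq:wc} if $e$ is not opened, and it is an equality otherwise. Chaining~\eqref{eq:weak} along a detour gives $\kappa(e_\ell^-)\le\kappa(e_1^+)+\ell$. Equality is impossible, because $e_\ell^-$ and $e_1^+$ have different positions in the tour of $\bb$. So $\bb$ is taut.

We prove uniqueness and existence by induction on the number of faces. With one face there is nothing to prove. Otherwise, among the arcs from the root face to another face, let $e_0$ be the one for which $\kappa(e_0^+)$ is smallest. Let $f$ be the face it enters, and let $\bb'$ be obtained by opening $e_0$.

In any well-charged opening, the extended key of $f$ is $\kappa(a)+j$ with $j\geq1$ and $\kappa(a)\geq\kappa(e_0^+)$. By~\eqref{eq:weak} it is at most $\kappa(e_0^+)+1$, so $j=1$ and $a=e_0^+$. Thus $e_0$ is opened, and the well-charged openings of $\bb$ are those of $\bb'$. This gives uniqueness.

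It remains to check that $\bb'$ is taut when $\bb$ is. In $\bb'$, the old sides of the root face keep their heights and their order. The sides of $f$ have height $h(e_0^+)+1$, and they are visited where $e_0^+$ used to be. Let $(e_1,\dots,e_\ell)$ be a detour of $\bb'$.
\begin{itemize}
\item If $e_1^+$ and $e_\ell^-$ are both old, it is a detour of $\bb$.
\item If both are in $f$, they have the same height, and~\eqref{eq:taut} holds since $\ell\geq1$.
\item If only $e_1^+$ is in $f$, then $(e_0,e_1,\dots,e_\ell)$ is a detour of $\bb$, and its inequality is the required one.
\item If only $e_\ell^-$ is in $f$, then $e_1$ goes from the root face of $\bb$ to another face. Hence $\kappa(e_0^+)+1<\kappa(e_1^+)+1\leq\kappa(e_1^+)+\ell$, as required.\qedhere
\end{itemize}
\end{proof}

\subsection{Uniqueness of the spine}

Let $U\in\cU_{g,k}$ have closure $\m$ and spine $\gamma$. The \emph{slack} of an edge of $U$ is
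\[
\phi(e)=h(e^+)+1-h(e^-).
\]
Stems, and the edges of $\m$ created by the closure, have slack $0$. Condition~\eqref{eq:wc} says that $\phi(e)\geq1$ if $e^+$ is visited first, and $\phi(e)\geq0$ otherwise. In the plane, $\phi(e)$ is the value that the orientations of~\cite{AMT} give to the white half of $e$.

Draw a simple curve $\hat\gamma$ that starts at $\tau$ (inside the marked face if $k=0$), runs through $f_L,\dots,f_0$ by crossing the edges of $\gamma$, and reaches the root vertex through the root corner. It has the early pieces on its left and the late pieces on its right. The height therefore extends to a locally constant function on the complement of $\hat\gamma$ and of the graph of $\m$. This function drops by $k$ when we cross $\hat\gamma$ from left to right. It changes by $1-\phi(e)$ when we cross an edge $e$ along its arc. Hence every closed curve $\omega$ in general position satisfies
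\begin{equation}\label{eq:flux}
\sum_e(\omega\cdot e)\,(1-\phi(e))=k\,(\omega\cdot\hat\gamma),
\end{equation}
where the dots count these crossings algebraically. Taking small circles for $\omega$, we get
\begin{equation}\label{eq:cons}
\sum_{e\ni v}\phi(e)=\deg(v)
\end{equation}
at every vertex $v$ other than $\tau$ and the root, and also at the root if $k=0$.

\begin{prop}\label{prop:unique}
Two maps of $\cU_{g,k}$ with the same closure have the same spine.
\end{prop}

\begin{proof}
Let $U,U'$ be these maps, with spines $\gamma,\gamma'$ and slacks $\phi,\phi'$. Draw $\hat\gamma$ and $\hat\gamma'$ from the same point, so that $\hat\gamma-\hat\gamma'$ is a closed curve. Subtracting the two instances of~\eqref{eq:flux} gives
\[
\sum_e(\omega\cdot e)\,(\phi'(e)-\phi(e))=k\;\omega\cdot(\hat\gamma-\hat\gamma').
\]
Take for $\omega$ a small perturbation of $\hat\gamma-\hat\gamma'$. The right-hand side is then $k$ times an algebraic self-intersection number on an oriented surface, so it vanishes.

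Both curves end through the root corner, so we may assume that $\omega$ crosses no edge near the root vertex. Near $\tau$, it only crosses edges on which both slacks vanish. For the other edges, $\omega\cdot e=\mathbf 1_{\{e\in\gamma\}}-\mathbf 1_{\{e\in\gamma'\}}$. Since $\phi=0$ on $\gamma$ and $\phi'=0$ on $\gamma'$, we obtain
\[
\sum_{e\in\gamma}\phi'(e)+\sum_{e\in\gamma'}\phi(e)=0 .
\]
Slacks are non-negative, so every term is zero.

Suppose that $\gamma\neq\gamma'$, and follow both backwards from the root face. Each stops when it first reaches $C$. Hence they separate at a face $f\notin C$, which they enter by distinct arcs $a\in\gamma$ and $a'\in\gamma'$. The only arc into $f$ that is opened in $U$ is $a$. So $a'$ is an edge of $U$ with slack $0$, which means that $a'^+$ is visited after $a'^-$ and is lower.

After entering the late piece of $f$, the tour of $U$ never goes below the height of this piece. Therefore $a'^-$ lies in the early piece. In other words, when we walk around $f$ from the place where both curves leave it, we meet $a'^-$ before $a^-$. Exchanging $U$ and $U'$ gives the opposite order, a contradiction.
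\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Assertion (1) follows from Lemma~\ref{lem:preimages} and Propositions~\ref{prop:opening} and~\ref{prop:unique}. The preserved parameters are read off the definition of the closure. We now prove (2).

\smallskip
\emph{Charge $0$.} Call an arc \emph{geodesic} if the directed distance from the marked face increases by one along it. We build a spine backwards from the root face $f_0$. If $f_i$ is not the marked face, walk around it, starting from the root corner if $i=0$ and from $a_i^+$ otherwise. Let $a_{i+1}$ be the last geodesic arc whose $-$ side we meet, and let $f_{i+1}$ be its origin. The distance decreases at each step, so this produces a spine $\gamma$.

In $\m_\gamma$, the heights of the faces $f_i$ are their distances from the marked face, up to an additive constant. By the triangle inequality, every detour satisfies $h(e_\ell^-)\leq h(e_1^+)+\ell$. In case of equality, the detour goes from $f_{i+\ell}$ to some $f_i$, and $e_\ell$ is geodesic. By the choice of $a_{i+1}$, the side $e_\ell^-$ lies in the early piece of $f_i$. It is thus visited before $e_1^+$, and $\gamma$ is taut.

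\smallskip
\emph{Charge $1$.} First suppose that the root corner immediately follows the two sides of the edge at $\tau$. The spine has length $0$, and the only stem of $\m_\gamma$ is the last element of its tour. All sides of the root face have height $0$, so $\m_\gamma$ is taut, and $\m$ has a preimage $U\in\cU_{g,1}$.

For a general root we use re-rooting, as Bousquet-M\'elou and Schaeffer do for trees of total charge one~\cite[Section~3.1]{BMS}. Move the root of $U$ to any other corner. For each edge $e$, either nothing changes, or the order of its sides is reversed and $c(e)$ becomes $1-c(e)$. In the second case, the conditions $c(e)\geq0$ and $c(e)\leq1$ are exchanged. So $U$ stays well-charged. The closure commutes with re-rooting, and every corner of $\m$ not incident to $\tau$ is a corner of $U$. This proves (2). \qed

\begin{rema}\label{rem:dist}
For $k=0$, the height is constant on each face of the closure. It increases by at most one along each arc, and by exactly one along the opened arcs. Up to a constant, it is therefore the directed distance from the marked face.
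\end{rema}

\subsection{Proof of Theorem~\ref{thm:sharp}}

(1) Let $k\ne0$ and let $R$ be a cut. Add up the sums $\sum_{e\ni v}(1-\phi(e))$ over $v\notin R$, with a plus sign if $v$ has the color of $\tau$ and a minus sign otherwise. By~\eqref{eq:cons}, only $\tau$ contributes, and the total is $|k|$. Edges with both ends outside $R$ cancel out. Hence the weight of $R$ equals
\[
|k|+\sum_{e\text{ leaving }R}\phi(e)\ \geq\ |k|.
\]
If $k<0$ and $R$ is non-trivial, the tour leaves $R$ at some point. It first does so from a black vertex to a white one, along an edge not visited before. This edge has positive slack, so the inequality is strict.

\smallskip
(2) Glue the opposite sides of a $(4g+2)$-gon. This gives a unicellular map of genus $g$ with two vertices and contour $e_1e_2\cdots e_{2g+1}e_1e_2\cdots e_{2g+1}$. Root it at the start of this word, at a vertex $v$. In the corner of $v$ that follows the first occurrence of $e_2$, join $v$ to a new vertex $\tau$ by $|k|$ parallel edges. Color $v$ white if $k>0$ and black if $k<0$.

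Every cut is left by the $|k|$ edges at $\tau$, and a non-trivial cut by $2g+1$ more. So the map is tight. It has exactly $|k|$ faces, all on $C$. Hence it has a spine, and its only possible preimage is obtained by deleting $\tau$. In this preimage $c(e_1)=k$. If $k\geq2$, then $e_1^-$ is visited first and $c(e_1)>1$. If $k\leq-1$, then $e_1^+$ is visited first and $c(e_1)<0$.

\smallskip
(3) Take a bipartite unicellular map on the surface, for instance by subdividing the edges of any unicellular map, and fix a direction for its contour. By non-orientability, some edge is traversed twice in the same direction. The contour makes as many steps from black to white as from white to black. Hence some edge is traversed twice from black to white, and another one twice from white to black. Replace each of these two edges by a face of degree two, and call the third face \emph{large}.

If $k=0$, mark the large face. Otherwise, choose a root vertex of the appropriate color, and join it to a new vertex $\tau$ by $|k|$ parallel edges inside the large face. As in (2), the marked map is tight.

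In the closure of a unicellular blossoming map, all faces inherit a direction from the tour. Each face outside $C$ is cut off by an edge that the contour of the neighboring face traverses from black to white. Our two digons lie outside $C$ and are adjacent only to the large face. Whichever direction the large face inherits, its contour traverses both edges of one of the digons from white to black. So the map is not a closure. \qed

\section{Enumerative consequences}\label{sec:enum}

We give weight $x_j$ to white vertices of degree $j$, and weight $y_j$ to black vertices of degree $j$. The vertex $\tau$ carries no weight.

\subsection{Geodesic edges}

A \emph{two-leg map} is an unrooted map with a marked white leaf and a marked black leaf. A \emph{geodesic triple} consists of an unrooted map, a marked face, and an edge whose arc is geodesic for the directed distance from this face. In the plane, the following correspondence is known through slices~\cite{AB}.

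\begin{coro}\label{cor:legs}
For every $g\geq0$, there is a bijection between the two-leg maps of genus $g$, other than the map with one edge, and the geodesic triples of genus $g$. It deletes the two marked leaves, preserves the other vertex degrees, and adds one face.
\end{coro}

\begin{proof}
By Theorem~\ref{thm:main}, these two-leg maps correspond to the maps of $\cU_{g,1}$ that are rooted at a white leaf and have an edge. The root edge has $c(e)=1$, so its condition always holds. Replace this edge and the leaf by an opening stem, and place the root just before this stem. This is a bijection onto the maps of $\cU_{g,0}$ whose tour starts with an opening stem.

By Theorem~\ref{thm:main} again, the latter correspond to the maps of $\cM_{g,0}$ whose root corner is followed by a side $e^+$, such that $e$ is opened in the preimage. If $e$ is opened, it is geodesic by Remark~\ref{rem:dist}. If it is not, then $e^+$ is visited first, so $\phi(e)\geq1$ and $e$ is not geodesic. Finally, rooting just before $e^+$ amounts to marking $e$.
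\end{proof}

Let $F(u)$ be the series of unrooted bipartite maps of all genera, with weight $u$ per face, each map being weighted by the inverse of its number of automorphisms. It satisfies the Toda equation
\[
\partial_{x_1}\partial_{y_1}F(u)=u\exp\big(F(u+1)-2F(u)+F(u-1)\big).
\]
This is the equation derived in~\cite[Section~3.3]{Lo}, following~\cite{Ok}, with $r=1$, $z=u$ and $u_1=1/u$. Its left-hand side counts two-leg maps, with no weight on the marked leaves. We deduce an exact formula for a metric statistic, in which the genus is read from Euler's relation.

\begin{coro}\label{cor:toda}
The generating series of geodesic triples of all genera, with weight $u$ per unmarked face, is
\[
u\exp\big(F(u+1)-2F(u)+F(u-1)\big)-u .
\]
\end{coro}

\subsection{Schemes and algebraicity}\label{sec:schemes}

From now on $g\geq1$, and all degrees are at most $d$. Let $\bar M_{g,k}$ be the series of $\cU_{g,k}$, with weight $u$ per opening stem. For $k\in\{0,1\}$, it counts the maps of $\cM_{g,k}$ with weight $u^{\#\text{faces}-1}$. Everything below remains true if the color and the degree of the root vertex are prescribed.

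An \emph{item} is a stem, or a planted well-charged tree hanging from a vertex. Its slack is that of the stem, or of the edge by which it hangs. Let $X_s$ and $Y_s$ be the series of items of slack $s$ that hang from a white vertex and from a black vertex, respectively. Then $Y_0=u$, and by~\eqref{eq:cons},
\begin{equation}\label{eq:trees}
\begin{aligned}
X_s&=\mathbf 1_{\{s=0\}}+\sum_j y_j\sum_{s_1+\dots+s_{j-1}=j-s}Y_{s_1}\cdots Y_{s_{j-1}}&&(s\geq0),\\
Y_s&=\sum_j x_j\sum_{s_1+\dots+s_{j-1}=j-s}X_{s_1}\cdots X_{s_{j-1}}&&(s\geq1).
\end{aligned}
\end{equation}
This is the algebraic system of~\cite{BMS}. In the notation of~\cite{AMT}, $X_s=\mathbf 1_{\{s=0\}}+B_{1-s}$, and $Y_s=W_{s-1}$ for $s\ge1$. When we turn around a vertex, passing a half-edge of slack $s$ changes the height by $s-1$ at a white vertex, and by $1-s$ at a black vertex.

Given $U\in\cU_{g,k}$, erase its stems, and then repeatedly erase its non-root leaves. What has been erased is a collection of items. In what remains, call \emph{nodes} the root vertex and the vertices of degree at least three. The nodes are joined by paths, called \emph{branches}. Replacing each branch by an edge gives the \emph{scheme}, a unicellular map of genus $g$ that need not be bipartite. A scheme with $N$ non-root nodes has $N+2g$ edges. Hence $2(N+2g)\geq3N+1$, that is,
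\begin{equation}\label{eq:N}
N\leq4g-1 .
\end{equation}
Equality holds when the root is a leaf and all other nodes have degree three.

Direct each branch along its first visit. The \emph{state} of one of its edges is the color of its head together with its slack. Every edge has a non-root end, so slacks are at most $d$ by~\eqref{eq:cons}. The states allowed by~\eqref{eq:wc} are thus $(\circ,s)$ with $1\leq s\leq d$, and $(\bullet,s)$ with $0\leq s\leq d$. Define a matrix $T(\zeta)$, indexed by states, by
\begin{equation}\label{eq:T}
T_{(\circ,s),(\bullet,s')}(\zeta)=\sum_jx_j\sum_{s_1+\dots+s_{j-2}=j-s-s'}X_{s_1}\cdots X_{s_{j-2}}\sum_{i=0}^{j-2}\zeta^{s_1+\dots+s_i-i}.
\end{equation}
The entry $T_{(\bullet,s),(\circ,s')}$ is given by the same formula with $y_j$, $Y$ and $\zeta^{-1}$, and the other entries are zero. This matrix counts the inner vertices of a branch with their items, and $\zeta$ marks the increment of the height on the side visited first. Write
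\[
(I-T(\zeta))^{-1}=\sum_{n\in\Z}G(n)\,\zeta^n .
\]
Then $G_{\sigma\sigma'}(n)$ counts the branches with first state $\sigma$, last state $\sigma'$ and increment $n$.

A \emph{frame} $\mathfrak f$ consists of the following data:
\begin{itemize}
\item a scheme with colored nodes;
\item the positions and slacks of the items at each node;
\item the first and last states $\sigma_e,\sigma'_e$ of each branch $e$, compatible with the colors of its ends.
\end{itemize}
We require that one turn around a node changes the height by $0$, except at the root, where the change is $-k$. For $k=0$, this means that the slacks at each node add up to its degree. There are finitely many frames. Let $w(\mathfrak f)$ be the product of the weights of the nodes and of the series $X_s$ or $Y_s$ of their items.

\begin{prop}\label{prop:frames}
There are integers $n_e$, depending only on the frame and on the branch, such that
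\begin{equation}\label{eq:frames}
\bar M_{g,k}=\sum_{\mathfrak f}w(\mathfrak f)\sum_{(h_v)}\ \prod_{e=(v\to v')}G_{\sigma_e\sigma'_e}(h_{v'}-h_v+n_e).
\end{equation}
Here $(h_v)$ ranges over the integer labelings of the nodes that vanish at the root.
\end{prop}

\begin{proof}
In a given frame, the heights of all the corners at a node $v$ are determined by one of them, which we call $h_v$. The first side of a branch from $v$ to $v'$ then has increment $h_{v'}-h_v+n_e$, for a constant $n_e$.

Conversely, choose a labeling, and choose items and branches with these slacks, states and increments. They define heights on all corners. These heights vary correctly at each step of the tour, so they are the true heights. Every edge thus has the slack assigned to it, and~\eqref{eq:wc} holds.
\end{proof}

\begin{theo}\label{thm:alg}
The series $\bar M_{g,k}$ is algebraic.
\end{theo}

\begin{proof}
Multiply all the $x_j$ and $y_j$ by a variable $z$. Let $A$ be the algebraic closure of the field of rational functions in all the variables, viewed as a field of Puiseux series in $z$. It contains the $X_s$ and $Y_s$.

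Since $\det(I-T(\zeta))=1+O(z)$, none of its roots in $\zeta$ has valuation zero. Expand $(I-T(\zeta))^{-1}$ in partial fractions. For some $n_0$, on each of the ranges $n\geq n_0$ and $n\leq-n_0$, the entries of $G(n)$ are $A$-linear combinations of terms $n^i\beta^{|n|}$, where $\beta\in A$ has positive valuation.

Split the inner sum of~\eqref{eq:frames} according to the relative order of the $h_v$. Split it further according to whether each gap between consecutive values equals a given number less than $n_0+\max_e|n_e|$, or is at least this bound. On each of these finitely many parts, the argument of every factor is constant or stays in one of the two ranges. The summand is then an $A$-linear combination of products of terms $m^i\beta^m$, with one term for each large gap $m$. The scheme is connected, so every gap is spanned by a branch, and each such $\beta$ has positive valuation. The sums of these terms over $m$ belong to $A$.
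\end{proof}

\subsection{Asymptotic enumeration}

We now take non-negative real weights $x_j,y_j$, with finite support, such that $x_1=y_1=0$ and $x_2y_2<1$. A degree is \emph{allowed} for a color if its weight is positive. We assume that both colors have an allowed degree, and that the largest ones, $d_\circ$ and $d_\bullet$, are not both equal to $2$. Let $q$ be the gcd of the numbers $\#\text{edges}-\#\text{vertices}$ over all maps of positive weight.

\begin{theo}\label{thm:asym}
There is $u_c>0$ with the following property. For every $g\geq1$, the total weight of the rooted bipartite maps of genus $g$ with $n$ faces is equivalent to
\[
c_g\,n^{5(g-1)/2}\,u_c^{-n}
\]
for some $c_g>0$, as $n\to\infty$ with $n\equiv2-2g\pmod q$. The same holds, with another constant, if the root vertex has a prescribed color and a prescribed allowed degree.
\end{theo}

The proof estimates~\eqref{eq:frames} for $k=0$, and rests on three lemmas. Let $p$ be the gcd of all allowed degrees, and let $\delta=\min(d_\circ,d_\bullet)$. Call \emph{principal} the states $(\circ,p(i+1))$ and $(\bullet,pi)$ with $0\leq i<\delta/p$. Let $J(u,\zeta)$ be the restriction of $T(\zeta)$ to them.

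\begin{lemm}\label{lem:states}
\begin{enumerate}
\item Apart from states whose row or column vanishes, $T$ is block diagonal, with $p$ blocks equal to $J$.
\item The matrix $J$ is irreducible. One of its entries contains both $\zeta^0$ and one of $\zeta,\zeta^{-1}$.
\item There are nodes of positive weight, satisfying~\eqref{eq:cons} and with principal states, of each of the following kinds: one incoming and two outgoing branches; two incoming and one outgoing branch; a root of any prescribed color and allowed degree, with a single branch.
\end{enumerate}
\end{lemm}

\begin{proof}
We first find the non-zero $X_s$ and $Y_s$. By induction, all slacks of items are multiples of $p$. Let $\mu$ be the least positive one. If $Y_\mu\neq0$, then~\eqref{eq:trees} gives $X_{j-i\mu}\ne0$ for every allowed black degree $j$ and every $i\ge0$ with $j-i\mu\geq1$. By minimality, $\mu$ divides $j$ and $X_\mu\neq0$. The same holds with the colors exchanged. Thus $\mu=p$. Moreover, $X_s\neq0$ for all multiples $s\le d_\bullet$ of $p$, and $Y_s\ne0$ for all multiples $s\le d_\circ$ of $p$.

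(1) An entry~\eqref{eq:T} depends only on the colors and on $s+s'$, and it vanishes unless $p$ divides $s+s'$. For $1\leq r\leq p$, give the index $i\ge0$ to the states $(\circ,r+pi)$ and $(\bullet,p-r+pi)$. Within such a block, $s+s'=p(i+i'+1)$, which does not depend on $r$. A transition requires $s+s'\leq d_\circ$ at a white vertex, and $s+s'\leq d_\bullet$ at a black one. So a state with $i\geq\delta/p$ has a zero row or a zero column.

(2) Let $j$ be the largest degree of one color, and suppose that $p(i+i'+1)\leq j$. A transition $i\to i'$ at a vertex of this color and degree needs $j-2$ items of total slack $j-p(i+i'+1)$. Items of slack $0$ or $p$ suffice, unless $p=1$ and $i=i'=0$. In that case, if $j\geq3$, use one item of slack $2$ and $j-3$ items of slack $1$.

So, unless $p=1$ and $\delta=2$, every principal state leads to and is reached from the state of index $0$ of the other color. If $p=1$ and $\delta=2$, one color allows all four transitions and the other allows $i\to1-i$. In both cases $J$ is irreducible.

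Now choose the color so that $j\geq3$, and consider the transition $0\to0$ just built. It has an item of slack $0$ or $2$: this is clear for $p\leq2$, and for $p\geq3$ it follows from $j/p-1<j-2$. Putting no item, or only this item, on the first side gives the terms $\zeta^0$ and $\zeta^{\pm1}$.

(3) If $p=1$, give slack $1$ to all the edges and items. If $p\geq2$, give the edges the states $(\circ,p)$ or $(\bullet,0)$, according to their heads, and complete with items of slack $0$ or $p$. This is possible at a root of degree $j$, since $j/p\leq j-1$. At a node of degree $j\geq3$, the three edges have total slack $p$ or $2p$. The completion is possible whenever this total is at most $j$, since $j/p-1\leq j-3$.

The total is $p$ for a white node with one incoming branch, and for a black node with two. This settles the case $\delta\geq3$. If $\delta=2$, then $p=2$, and one color has a degree $j\geq2p$, which provides both kinds.
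\end{proof}

The next lemma is the classical argument of Drmota, Lalley and Woods~\cite[Section~VII.6]{FS}. We give it in the form that we need. The symbol $\asymp$ means that the ratio is bounded above and below by positive constants.

\begin{lemm}\label{lem:crit}
There is $u_c\in(0,\infty)$ at which all the $X_s$ and $Y_s$ converge, and such that the spectral radius $\lambda(u)$ of $J(u,1)$ satisfies $1-\lambda(u)\asymp(u_c-u)^{1/2}$ as $u\uparrow u_c$.

If $|u|=u_c$ and $(u/u_c)^q\neq1$, these series continue analytically to $u$, and $J(u,\zeta)$ has spectral radius less than $1$ for all $|\zeta|=1$.
\end{lemm}

\begin{proof}
An item with $n$ opening stems has boundedly many stems, hence boundedly many vertices of degree at least three. As $x_2y_2<1$, the series have finite coefficients in $u$.

Let $Z$ be the vector of the $Y_s$ and $X_s$ for which $(\circ,s)$, respectively $(\bullet,s)$, is principal. The only other series that can occur in their equations are $Y_0=u$ and, if $\delta=d_\bullet$, the monomial $X_\delta=y_\delta u^{\delta-1}$. So $Z=\Phi(u,Z)$, where $\Phi$ is a polynomial map with non-negative coefficients and Jacobian $J(u,1)$. The remaining $X_s$ and $Y_s$ are polynomials in $u$ and $Z$. By Lemma~\ref{lem:states}, $J$ is irreducible, and the first kind of node shows that $\Phi$ is not affine in $Z$.

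By the proof of Corollary~\ref{cor:legs}, $u(X_0-1)$ counts planar geodesic triples. Every map with at least two faces carries such a triple. Moreover, the degrees of any map also occur in the plane: cut the edges outside a spanning tree into stems, and take the planar closure. By Euler's relation, the exponents of $u$ in $X_0$ therefore have gcd $q$. In particular $X_0$ is not constant. Note also that $X_0(0)\geq1$.

Along a cycle of states, the items have total charge zero. At $u=0$, all items have positive charge, so only vertices of degree two contribute to cycles. Hence $\lambda(0)\leq\sqrt{x_2y_2}<1$. By the implicit function theorem, $Z$ has a positive radius of convergence $u_c$, and $\partial_u\Phi\ne0$.

For $0<u<u_c$, we have $(I-J)Z'=\partial_u\Phi\geq0$. Multiplying by the left Perron vector gives $\lambda(u)<1$. The non-zero entries of $J$ are non-decreasing in $u$ and each lies on a cycle, so they stay bounded. One of them involves a coordinate of $Z$, which is then bounded. By irreducibility, all coordinates of $Z$ are bounded, and so is $u$.

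Thus $u_c$ and $Z(u_c)$ are finite. By Pringsheim's theorem and the implicit function theorem, $\lambda(u_c)=1$. Near $u_c$, each coordinate of $Z'=(I-J)^{-1}\partial_u\Phi$ is $\asymp(1-\lambda)^{-1}$. Since $\Phi$ is not affine, $\lambda'\asymp(1-\lambda)^{-1}$ as well. Integrating gives $(1-\lambda)^2\asymp u_c-u$.

Finally, let $|u|=u_c$ with $(u/u_c)^q\ne1$. Then $|X_0(u)|<X_0(u_c)$. By irreducibility, the same strict inequality holds for every coordinate of $Z$. So $J(u,\zeta)$ is dominated in modulus by $J(u_c,1)$, strictly in some entry, and its spectral radius is less than $1$. The implicit function theorem gives the continuation.
\end{proof}

\begin{lemm}\label{lem:branch}
Let $\varepsilon=(u_c-u)^{1/4}$. As $u\uparrow u_c$, for all states $\sigma,\sigma'$,
\[
\sum_nG_{\sigma\sigma'}(n)=O(\varepsilon^{-2})\qquad\text{and}\qquad\sup_nG_{\sigma\sigma'}(n)=O(\varepsilon^{-1}).
\]
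There is $\eta>0$ such that, for principal states and small $\varepsilon$, we have $G_{\sigma\sigma'}(n)\geq\eta/\varepsilon$ whenever $|n|\leq\eta/\varepsilon$.
\end{lemm}

\begin{proof}
By Lemma~\ref{lem:states}(1), it is enough to treat principal states, since a state with a zero row or column can only be the first or last of a branch. By Lemma~\ref{lem:states}(2), one entry of $J(u,e^{i\theta})$ has modulus smaller than its value at $\theta=0$ by at least a constant times $\theta^2$, for $|\theta|\le\pi$. Hence the spectral radius of $J(u,e^{i\theta})$ is at most $\lambda(u)-c\theta^2$, with $c>0$ uniform for $u$ near $u_c$.

For $|\theta|\le\theta_0$ small, let $\lambda(u,\theta)$ be the simple eigenvalue that continues $\lambda(u)$, and let $\Pi(u,\theta)$ be its spectral projector. The matrix $\Pi(u_c,0)$ has positive entries.

Assign to each state the value of $c(e)$ on its edges, namely $c(\circ,s)=s-1$ and $c(\bullet,s)=1-s$. Exchanging the two sides of a branch gives
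\[
T_{\sigma\sigma'}(\zeta)=\zeta^{c(\sigma')-c(\sigma)}\,T_{\sigma\sigma'}(\zeta^{-1}).
\]
So $J(u,\zeta)$ and $J(u,\zeta^{-1})$ are similar, and $\lambda(u,\theta)$ is even in $\theta$, hence real. Together with Lemma~\ref{lem:crit}, this gives $1-\lambda(u,\theta)\asymp\varepsilon^2+\theta^2$.

Now $(I-J)^{-1}$ equals $\Pi(u,\theta)/(1-\lambda(u,\theta))+O(1)$ for $|\theta|\leq\theta_0$, and it is bounded elsewhere. Setting $\theta=0$ gives the first estimate. Since $\Pi(u,\theta)=\Pi(u,0)+O(\theta)$, Fourier inversion gives, uniformly in $n$,
\[
G_{\sigma\sigma'}(n)=\frac{\Pi_{\sigma\sigma'}(u,0)}{2\pi}\int_{-\theta_0}^{\theta_0}\frac{\cos n\theta}{1-\lambda(u,\theta)}\,d\theta+O\big(\log(1/\varepsilon)\big).
\]
The integral is largest at $n=0$, where it is $\asymp\varepsilon^{-1}$. It differs from this value by $O\big(\int_{\mathbb R}(1-\cos n\theta)\,\theta^{-2}\,d\theta\big)=O(|n|)$. The other two estimates follow.
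\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asym}]
Consider a frame with $N$ non-root nodes, and choose a spanning tree of its scheme. In~\eqref{eq:frames}, bound the $2g$ factors outside the tree by their suprema. The remaining sum factorizes over the $N$ edges of the tree. By Lemma~\ref{lem:branch} and~\eqref{eq:N}, the frame contributes $O(\varepsilon^{-2N-2g})=O(\varepsilon^{-(10g-2)})$.

For a lower bound, take a scheme with $N=4g-1$, which has $6g-1$ edges. The tour first enters a non-root node through an incoming branch, and leaves it through an outgoing one. So each such node is of one of the first two kinds of Lemma~\ref{lem:states}(3), and the scheme carries a frame of positive weight with principal states. Keeping only the labelings with $|h_v|\leq\eta/(3\varepsilon)$ gives at least a constant times $\varepsilon^{-(4g-1)-(6g-1)}$. Therefore
\begin{equation}\label{eq:sing}
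\bar M_{g,0}(u)\asymp(u_c-u)^{-(5g-1)/2}\qquad\text{as }u\uparrow u_c .
\end{equation}

Let $|u|=u_c$ with $(u/u_c)^q\neq1$. By Lemma~\ref{lem:crit}, $(I-T(\zeta))^{-1}$ is analytic near this point, for $\zeta$ in an annulus around the unit circle. So $G(n)$ decays exponentially there, uniformly, and~\eqref{eq:frames} is analytic at $u$. By Euler's relation, all exponents of $u$ in $\bar M_{g,0}$ are congruent to $1-2g$ modulo $q$. The dominant singularities are thus $u_c$ times the $q$-th roots of unity, and the expansions at these points agree up to rotation.

Theorem~\ref{thm:alg} survives the specialization to real weights. Indeed, once $x_1=y_1=0$, the coefficients in $u$ are polynomials in the weights and in $(1-x_2y_2)^{-1}$. We may then specialize the weights one at a time, first dividing the polynomial equation by any factor that would make it vanish identically.

So $\bar M_{g,0}$ has a Puiseux expansion at $u_c$, whose leading exponent is given by~\eqref{eq:sing}. Singularity analysis of algebraic series~\cite[Theorem~VII.8]{FS} yields
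\[
[u^{n-1}]\bar M_{g,0}\sim c_g\,n^{(5g-3)/2}\,u_c^{-n}
\]
along $n\equiv2-2g\pmod q$, with $c_g>0$. By Theorem~\ref{thm:main}, the left-hand side is $n$ times the total weight of the rooted maps with $n$ faces.
\end{proof}

\section{Application to the Ising model}\label{sec:ising}

Fix a finite non-empty set $D$ of integers at least $3$, and positive weights $x_j,y_j$ for $j\in D$. Consider the rooted maps of genus $g$, no longer assumed bipartite, with $n$ faces and degrees in $D$. Color their vertices arbitrarily in black and white. Let $I_g(n)$ be the total weight of these colored maps, with an additional weight $\nu$ per monochromatic edge. Unequal weights $x_j\neq y_j$ model a magnetic field, and $\nu<1$ is the antiferromagnetic regime.

\begin{coro}\label{cor:ising}
Let $0<\nu<1$, and let $q$ be the gcd of $\#\mathrm{edges}-\#\mathrm{vertices}$ over all maps with degrees in $D$. There is $u_c>0$ such that, for every $g\geq1$,
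\[
I_g(n)\sim c_g\,n^{5(g-1)/2}\,u_c^{-n}
\]
for some $c_g>0$, as $n\to\infty$ with $n\equiv2-2g\pmod q$.
\end{coro}

\begin{proof}
We use the classical reduction to bipartite maps~\cite{BMS,AMT}, which is local and valid in any genus. Subdivide each edge by vertices of degree two and weight $\nu$, in all the ways that make the coloring proper. A monochromatic edge gets total weight $\nu/(1-\nu^2)$, and any other edge gets $1/(1-\nu^2)$.

Hence $I_g(n)$ is the total weight of the bipartite maps of genus $g$ with $n$ faces, rooted at a vertex of degree in $D$, for the following weights: $\nu$ in degree two, and $x_j(1-\nu^2)^{j/2}$ or $y_j(1-\nu^2)^{j/2}$ in degree $j\in D$. Subdivision does not change $\#\text{edges}-\#\text{vertices}$. We conclude by Theorem~\ref{thm:asym}, summing over the color and the degree of the root.
\end{proof}

\end{document}
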